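\documentclass[12pt, a4paper, parskip=half, abstracton]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{ddd}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\LCH}{\mathbf{LCH}}
\newcommand{\Frame}{\mathbf{Frame}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\PrL}{\mathbf{Pr}^{L}_{\mathrm{st}}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Open}{\mathrm{Open}}
\newcommand{\cIdem}{\mathrm{cIdem}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
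\newcommand{\cB}{\mathcal{B}}
\newcommand{\uc}{\underline{c}}
\newcommand{\ud}{\underline{d}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\title{A short proof of the characterization of sheaves among six functor formalisms on $\LCH$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a section-determined six functor formalism on locally compact Hausdorff spaces that has canonical descent. Bunke and Volpe proved that $D$ is equivalent to $\Shv(-,D(\pt))$ if its cohomology is finitary and $D(\pt)$ is dualizable. We give a short proof of their theorem that does not use Clausen's classification of cohomology theories on compact Hausdorff spaces. It also shows that either one of the last two assumptions is enough.
\end{abstract}

\tableofcontents

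\section{Introduction}

Sheaves with values in a stable presentably symmetric monoidal $\infty$-category $E$ form a six functor formalism $\Shv(-,E)$ on the category $\LCH$ of locally compact Hausdorff spaces \cite{Vol}. Zhu showed that sheaves of spectra are initial among continuous six functor formalisms \cite{Zhu}. Bunke and Volpe then found conditions which force a formalism $D$ to coincide with $\Shv(-,D(\pt))$ \cite[Thm.~1.1]{BV}. Their theorem is applied to the $E$-theory of $C^{*}$-algebras in \cite{Bun}.

There are four conditions. Canonical descent asks for recollements along open-closed decompositions and for compatibility with directed unions of open subsets. Being section-determined means that sections over open subsets detect equivalences. Furthermore, the cohomology functor $\Gamma^{D}$ must be finitary, and $D(\pt)$ must be dualizable. We prove the following statement, which contains their theorem.

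\begin{theorem}[Theorem \ref{thm:main}]\label{intro:main}
Let $D$ be a section-determined six functor formalism on the Nagata context $(\LCH,I,P)$ that has canonical descent. Suppose that at least one of the following holds:
\begin{enumerate}
\item[(a)] $\Gamma^{D}$ is finitary;
\item[(b)] $D(\pt)$ is dualizable;
\item[(c)] $\Gamma^{D}$ is homotopy invariant on compact spaces.
\end{enumerate}
Then the canonical transformation $\cB:\Shv(-,D(\pt))\to D$ is an equivalence of six functor formalisms.
\end{theorem}

The main theorem of \cite{BV} assumes both (a) and (b). A variant assuming (a) and homotopy invariance is sketched in \cite[Rem.~3.15 and 3.20]{BV}, with details deferred to work of Ramzi, Volpe and Wolf.

The proof in \cite{BV} compares the two cohomology functors on all compact Hausdorff spaces at once. It constructs a natural transformation between them and verifies strong excision. It then invokes the finitariness of sheaf cohomology and a theorem of Clausen \cite[Sec.~3.6]{KNP}, which rests on the hypercompleteness of finite-dimensional spaces. A computation with Beck--Chevalley maps transfers the result back to $\cB$.

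None of these steps is needed. By localization, it suffices to show that $\cB$ is fully faithful on a cube $[0,1]^{S}$. Sheaves on a cube are generated by constant sheaves on compact \emph{convex} subsets. So we only have to know the cohomology of contractible spaces, and this is supplied by (c). Each of (a) and (b) implies (c) by a few lines about halving intervals (Proposition \ref{prop:interval}). A reader who only wants the theorem of \cite{BV} can skip case (a) of that proposition.

Besides general $\infty$-category theory, we quote two results: the existence of the six functor formalism of sheaves (Example \ref{ex:shv}), and Aoki's adjunction (Theorem \ref{thm:aoki}). As in \cite{BV}, the latter serves to define $\cB$.

\subsection{Attributions}

The definition of $\cB$ and the final step from full faithfulness to equivalence are those of \cite{BV}. Step 3 in the proof of Proposition \ref{prop:cube} is a form of the usual interleaving of open and compact subsets, see \cite[Sec.~7.3.4]{HTT} and the proof of \cite[Thm.~3.16]{BV}. Embeddings into cubes also occur in \cite{Zhu,BV}, where they are used to reduce to finite dimensions.

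That continuity and excision imply the homotopy axiom goes back to Keesee \cite{Kee}, and the bisection argument in case (b) is classical; compare the uniqueness theorems in \cite{Spa}. The tower of dyadic intervals in case (a) is familiar from the work of Clausen and Scholze on descent along the cover of the interval by the Cantor set; see also \cite[Sec.~6.3]{Aok2} for such covers. Here it yields homotopy invariance without any condition on the target category. In contrast, the versions of Clausen's theorem in \cite{KNP,Leh,AMN} assume that the target is compactly assembled.

\section{Definitions}

This section fixes the terminology, which follows \cite[Sec.~2]{BV}, and records the formal consequences of the axioms that we will use.

\subsection{Six functor formalisms}

Let $I$ and $P$ be the classes of open inclusions and of proper maps in $\LCH$. Compact spaces are always Hausdorff. We consider a functor
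\[
D:\LCH^{\op}\to\CAlg(\PrL)
\]
to stable presentably symmetric monoidal $\infty$-categories. We write $f^{*}:=D(f)$, and $f_{*}$ for its right adjoint. We denote the projection to the point by $p_{X}:X\to\pt$, all tensor units by $1$, and mapping spectra by $\map$.

\begin{ddd}
The functor $D$ is a six functor formalism on $(\LCH,I,P)$ if the following holds, where all equivalences refer to the canonical maps.
\begin{enumerate}
\item For $j$ in $I$, the functor $j^{*}$ has a left adjoint $j_{!}$ that commutes with base change (I-bc) and satisfies $j_{!}(A\otimes j^{*}A')\simeq j_{!}A\otimes A'$ (I-pf).
\item For $p$ in $P$, the functor $p_{*}$ preserves colimits (P-ra), commutes with base change (P-bc) and satisfies $p_{*}A\otimes A'\simeq p_{*}(A\otimes p^{*}A')$ (P-pf).
\item The functors $j_{!}$ and $p_{*}$ commute with each other in cartesian squares (mBC).
\end{enumerate}
A morphism of six functor formalisms is a natural transformation whose Beck--Chevalley maps for the functors $j_{!}$ and $p_{*}$ are equivalences.
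\end{ddd}

The last condition is automatic for a natural equivalence.

\subsection{Descent, sections and cohomology}

Let $D$ be a six functor formalism.

\begin{ddd}
The formalism $D$ has canonical descent if $D(\emptyset)\simeq 0$ and the following holds for every $X$ in $\LCH$.
\begin{enumerate}
\item (localization) Every open subset $j:U\to X$ with closed complement $i:Z\to X$ gives a recollement. In particular, $j_{!}$ and $i_{*}$ are fully faithful, $i^{*}j_{!}\simeq 0$, $j^{*}i_{*}\simeq 0$, and $j_{!}j^{*}\to\id\to i_{*}i^{*}$ is a cofibre sequence.
\item (exhaustion) If $U$ is a directed union of open subsets $U_{\alpha}$ of $X$, then restriction induces an equivalence $D(U)\simeq\lim_{\alpha}D(U_{\alpha})$.
\end{enumerate}
\end{ddd}

By localization, an object that vanishes on $U$ and on $Z$ is zero, and restriction gives equivalences
\begin{equation}\label{eq:kernels}
j^{*}:\ker(i^{*})\xrightarrow{\simeq}D(U)\ ,\qquad i^{*}:\ker(j^{*})\xrightarrow{\simeq}D(Z)\ .
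\end{equation}

\begin{ddd}
For an open subset $j:U\to X$ put $\ev_{U}:=p_{U,*}j^{*}:D(X)\to D(\pt)$. The formalism $D$ is section-determined if the family $(\ev_{U})_{U\in\Open(X)}$ is jointly conservative for every $X$.
\end{ddd}

\begin{ddd}
The cohomology of $D$ is the functor $\Gamma^{D}:\LCH^{\op}\to D(\pt)$ with $\Gamma^{D}(X):=p_{X,*}1$, which acts on morphisms by the units of the adjunctions $f^{*}\dashv f_{*}$.
\begin{enumerate}
\item It is finitary if it sends cofiltered limits of compact spaces to colimits.
\item It is homotopy invariant on compact spaces if the projection induces an equivalence $\Gamma^{D}(K)\to\Gamma^{D}(K\times[0,1])$ for every compact space $K$.
\end{enumerate}
\end{ddd}

\begin{ex}\label{ex:shv}
For $E$ in $\CAlg(\PrL)$, the functor $\Shv(-,E)\simeq\Shv(-,\Sp)\otimes E$ is a six functor formalism with canonical descent, and $\ev_{U}(F)\simeq F(U)$. See \cite{Vol} and \cite[Sec.~2]{Zhu}. We mark its operations with a hat, as in $\hat p_{X,*}$.
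\end{ex}

\subsection{The objects associated with open and closed subsets}

From now on, $D$ is a six functor formalism with canonical descent, and $E:=D(\pt)$.

For an open subset $j:U\to X$ and a closed subset $i:Z\to X$ we define
\[
e_{U}:=j_{!}1\ ,\qquad e^{Z}:=i_{*}1
\]
in $D(X)$. They come with a counit $e_{U}\to 1$ and a unit $1\to e^{Z}$, and
\[
e_{X\setminus Z}\to 1\to e^{Z}
\]
is a cofibre sequence. For $A$ in $D(X)$ and $f:Y\to X$ we have equivalences
\begin{align}
e_{U}\otimes A&\simeq j_{!}j^{*}A\ , & e^{Z}\otimes A&\simeq i_{*}i^{*}A\ ,\label{eq:proj}\\
f^{*}e_{U}&\simeq e_{f^{-1}(U)}\ , & f^{*}e^{Z}&\simeq e^{f^{-1}(Z)}\ ,\label{eq:bc}
\end{align}
compatible with the counits and units. Indeed, the left column consists of I-pf and I-bc, and the right column follows by taking cofibres. Combining the two rows gives
\begin{equation}\label{eq:meet}
e_{U}\otimes e_{U'}\simeq e_{U\cap U'}\ ,\qquad e^{Z}\otimes e^{Z'}\simeq e^{Z\cap Z'}\ .
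\end{equation}
For $Z'\subseteq Z$, the space of maps $e^{Z}\to e^{Z'}$ under $1$ is contractible by adjunction. So there is no ambiguity in the diagrams of these objects that appear below.

For $c$ in $E$ we abbreviate $\uc:=p_{X}^{*}c$. We use the symbols $e_{U}$, $e^{Z}$ and $\uc$ for the corresponding objects of $\Shv(X,E)$ as well.

\section{The main result}

We first define the comparison transformation. We then compute the cohomology of contractible spaces, and use this computation to show that the transformation is fully faithful on cubes. The main theorem follows by localization.

\subsection{The transformation $\cB$}

For $C$ in $\CAlg(\PrL)$, let $\cIdem(C)$ be the full subcategory of $C_{/1}$ of those maps $e\to 1$ for which the induced map $e\otimes e\to e$ is an equivalence.

\begin{theorem}[{Aoki \cite[Thm.~A and Sec.~3]{Aok}}]\label{thm:aoki}
The $\infty$-category $\cIdem(C)$ is a frame. Its least element is $0$, its finite meets are tensor products, and its directed joins are colimits in $C$. There is an adjunction
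\[
\Shv(-,\Sp):\Frame\rightleftarrows\CAlg(\PrL):\cIdem\ ,
\]
whose unit at $\Open(X)$ sends $U$ to $e_{U}\to 1$.
\end{theorem}

\begin{lem}\label{lem:frame}
The assignment $U\mapsto(e_{U}\to 1)$ is a morphism of frames $\Open(X)\to\cIdem(D(X))$, natural in $X$. In particular, $e_{U}\simeq\colim_{\alpha}e_{U_{\alpha}}$ if $U$ is the directed union of the $U_{\alpha}$.
\end{lem}

\begin{proof}
By \eqref{eq:proj} the map $e_{U}\otimes e_{U}\to e_{U}$ is the counit $j_{!}j^{*}j_{!}1\to j_{!}1$, which is an equivalence. The assignment preserves finite meets by \eqref{eq:meet} and $e_{X}=1$. It is natural by \eqref{eq:bc}, since $\Frame$ is a $1$-category.

Let $U=\bigcup_{\alpha}U_{\alpha}$ be any union, and let $A$ be the cofibre of $\bigvee_{\alpha}e_{U_{\alpha}}\to e_{U}$. Restriction functors induce morphisms of frames. Hence both sides restrict to the greatest element on each $U_{\alpha}$, and to the least element on $X\setminus U$. So $A$ vanishes on all these subsets. If $A$ vanishes on open subsets $V$ and $W$, then it vanishes on $V\cup W$ by localization, because $(V\cup W)\setminus V\subseteq W$. By exhaustion $A$ therefore vanishes on $U$, and by localization $A\simeq 0$.
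\end{proof}

By Theorem \ref{thm:aoki}, the natural transformation of Lemma \ref{lem:frame} is adjoint to a natural transformation $\Shv(-,\Sp)\to D$. The functors $p_{X}^{*}$ form a natural transformation from the constant functor $E$ to $D$. Since $\otimes$ is the coproduct in $\CAlg(\PrL)$, the two combine to a natural transformation
\[
\cB:\Shv(-,E)\simeq\Shv(-,\Sp)\otimes E\to D\ .
\]
This is the transformation of \cite[Prop.~3.4]{BV}. By construction, $\cB_{X}$ is symmetric monoidal, preserves colimits, and satisfies $\cB_{X}\hat p_{X}^{*}\simeq p_{X}^{*}$. It sends the maps $e_{U}\to 1$, and hence the maps $1\to e^{Z}$, to the maps of the same name.

\subsection{Homotopy invariance}

In this subsection we show that each of the assumptions (a) and (b) implies (c), and we draw the one consequence of (c) that we need.

\begin{lem}\label{lem:excision}
Let $X$ be compact.
\begin{enumerate}
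\item If $X=Z\cup Z'$ with $Z$ and $Z'$ closed, then $\Gamma^{D}(X)\simeq\Gamma^{D}(Z)\times_{\Gamma^{D}(Z\cap Z')}\Gamma^{D}(Z')$. In particular, $\Gamma^{D}$ sends finite disjoint unions of compact spaces to direct sums.
\item If $Z_{0}\supseteq Z_{1}\supseteq\cdots$ are closed in $X$, then $\colim_{n}\Gamma^{D}(Z_{n})\simeq\Gamma^{D}(\bigcap_{n}Z_{n})$.
\end{enumerate}
\end{lem}

\begin{proof}
On closed subsets of $X$, the functor $\Gamma^{D}$ is given by $Z\mapsto p_{X,*}e^{Z}$, and $p_{X,*}$ is exact and preserves colimits by P-ra. So it suffices to prove the corresponding assertions for the objects $e^{Z}$. By \eqref{eq:meet}, the square with vertices $1$, $e^{Z}$, $e^{Z'}$ and $e^{Z}\otimes e^{Z'}\simeq e^{Z\cap Z'}$ has total fibre $e_{X\setminus Z}\otimes e_{X\setminus Z'}\simeq e_{\emptyset}\simeq 0$. This gives the first assertion. The second follows from Lemma \ref{lem:frame} for the sets $X\setminus Z_{n}$ by taking cofibres.
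\end{proof}

\begin{prop}\label{prop:interval}
Suppose that (a) $\Gamma^{D}$ is finitary, or that (b) $E$ is dualizable. Then $\Gamma^{D}$ is homotopy invariant on compact spaces.
\end{prop}

\begin{proof}
Fix a compact space $K$. For a closed interval $J\subseteq[0,1]$ put
\[
M(J):=\cofib\big(\Gamma^{D}(K)\to\Gamma^{D}(K\times J)\big)\ .
\]
We have to show that $M([0,1])\simeq 0$. If $J$ is a point, then $M(J)\simeq 0$. By Lemma \ref{lem:excision}.1, restriction to the two closed halves $J'$ and $J''$ of an interval $J$ is therefore an equivalence
\begin{equation}\label{eq:halves}
M(J)\xrightarrow{\simeq}M(J')\oplus M(J'')\ .
\end{equation}

\emph{Case (a).} Let $T_{n}$ be the disjoint union of the intervals $[k2^{-n},(k+1)2^{-n}]$ for $0\le k<2^{n}$, and let $S_{n}$ be its finite set of components. Including each half into the interval it came from gives maps $T_{n+1}\to T_{n}$, and the projections $T_{n}\to S_{n}$ form a map of towers. The object
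\[
M_{n}:=\cofib\big(\Gamma^{D}(K\times S_{n})\to\Gamma^{D}(K\times T_{n})\big)
\]
is the sum of the $M(J)$ over the components $J$ of $T_{n}$. So all maps $M_{n}\to M_{n+1}$ are equivalences by \eqref{eq:halves}.

A nested sequence of closed intervals whose lengths tend to zero has exactly one common point. Hence $\lim_{n}T_{n}\to\lim_{n}S_{n}$ is a continuous bijection of compact spaces, and thus a homeomorphism. Finitariness now gives
\[
M([0,1])=M_{0}\simeq\colim_{n}M_{n}\simeq\cofib\big(\Gamma^{D}(K\times\lim_{n}S_{n})\to\Gamma^{D}(K\times\lim_{n}T_{n})\big)\simeq 0\ .
\]

\emph{Case (b).} A dualizable object of $\PrL$ is a retract of a compactly generated one \cite[Prop.~D.7.3.1]{SAG}. So if $M([0,1])\not\simeq 0$, then mapping out of a suitable compact object yields a colimit-preserving functor $\Phi:E\to\Sp$ and a non-zero element $m$ of $\pi_{0}\Phi M([0,1])$. Using \eqref{eq:halves}, choose intervals $[0,1]=J_{0}\supset J_{1}\supset\cdots$, each a half of the previous one, such that $m$ has non-zero image in every $\pi_{0}\Phi M(J_{n})$. By Lemma \ref{lem:excision}.2, it then has non-zero image in
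\[
\colim_{n}\pi_{0}\Phi M(J_{n})\cong\pi_{0}\Phi M\big(\textstyle\bigcap_{n}J_{n}\big)\ .
\]
This group is zero because $\bigcap_{n}J_{n}$ is a point, a contradiction.
\end{proof}

\begin{kor}\label{kor:contractible}
Let $K$ be a contractible compact space.
\begin{enumerate}
\item If $\Gamma^{D}$ is homotopy invariant on compact spaces, then $p_{K}^{*}:E\to D(K)$ is fully faithful.
\item The functor $\hat p_{K}^{*}:E\to\Shv(K,E)$ is fully faithful.
\end{enumerate}
\end{kor}

\begin{proof}
1. The two inclusions $K\to K\times[0,1]$ of the ends induce inverses of the same equivalence. Hence homotopic self-maps of $K$ induce homotopic maps on $\Gamma^{D}(K)$, and $1\simeq\Gamma^{D}(\pt)\to\Gamma^{D}(K)$ is an equivalence. By P-pf, the unit $c\to p_{K,*}p_{K}^{*}c$ is the tensor product of this map with $c$.

2. This is well known, and it also follows from the above. Since $\Sp$ is dualizable, Proposition \ref{prop:interval} and part 1 prove it for sheaves of spectra. The adjunction $\hat p_{K}^{*}\dashv\hat p_{K,*}$ for spectra consists of colimit-preserving functors. So tensoring it with $E$ gives again an adjunction with invertible unit.
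\end{proof}

\subsection{Properties of $\cB$}

The following proposition is the core of the proof.

\begin{prop}\label{prop:cube}
Suppose that $\Gamma^{D}$ is homotopy invariant on compact spaces, and let $Q=[0,1]^{S}$ for some set $S$. Then $\cB_{Q}$ is fully faithful.
\end{prop}

\begin{proof}
For $G$ and $F$ in $\Shv(Q,E)$ put
\[
N(G,F):=\cofib\big(\map(G,F)\to\map(\cB_{Q}G,\cB_{Q}F)\big)\ .
\]
This functor sends colimits in $G$ to limits. We have to show that it vanishes.

By a \emph{box} we mean an open subset of $Q$ defined by finitely many inequalities of the form $x_{s}<a$ or $x_{s}>a$. The boxes form a basis that is closed under finite intersections. By \v{C}ech descent, a sheaf that vanishes on all boxes is zero. Since $\map(e_{U}\otimes\uc,F)\simeq\map(c,F(U))$, it follows that the objects $e_{U}\otimes\uc$, for $U$ a box and $c$ in $E$, generate $\Shv(Q,E)$ under colimits.

\emph{Step 1: $N(\uc,e^{K}\otimes\ud)\simeq 0$ for all $c,d$ in $E$ and all compact convex $K\subseteq Q$.}

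We can assume that $K$ is non-empty, and hence contractible. Consider
\[
\map_{E}(c,d)\to\map_{\Shv(Q,E)}(\uc,e^{K}\otimes\ud)\xrightarrow{\cB_{Q}}\map_{D(Q)}(\uc,e^{K}\otimes\ud)\ ,
\]
where the first map applies $\hat p_{Q}^{*}$ and composes with $\ud\to e^{K}\otimes\ud$. By \eqref{eq:proj} and adjunction, the first map is the effect of $\hat p_{K}^{*}$ on mapping spectra, and the composite is the effect of $p_{K}^{*}$. Both are equivalences by Corollary \ref{kor:contractible}. Hence so is the second map.

\emph{Step 2: $N(\uc,F)\simeq 0$ for all $c$ and all $F$.}

By adjunction and the Yoneda lemma, the map defining $N(\uc,F)$ is obtained by applying $\map(c,-)$ to a natural map
\[
\hat p_{Q,*}F\to p_{Q,*}\cB_{Q}F\ .
\]
Both sides preserve colimits in $F$ by P-ra. So the sheaves $F$ with $N(\uc,F)\simeq 0$ for all $c$ form a stable subcategory that is closed under colimits. It remains to see that it contains the generators.

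A box $U$ is the complement of a finite union of compact convex sets $K_{1},\dots,K_{r}$, one for each inequality. By \eqref{eq:meet},
\[
e_{U}\otimes\ud\simeq\fib(1\to e^{K_{1}})\otimes\dots\otimes\fib(1\to e^{K_{r}})\otimes\ud
\]
is a finite limit of objects $e^{K}\otimes\ud$, where $K$ is $Q$ or an intersection of some of the $K_{i}$. All these sets are convex, so Step 1 applies.

\emph{Step 3: $N(e_{U}\otimes\uc,F)\simeq 0$ for all boxes $U$, all $c$ and all $F$.}

Let $U_{n}$ be the box obtained by tightening each inequality defining $U$ by $1/n$. Then $\overline{U_{n}}\subseteq U_{n+1}$ and $U=\bigcup_{n}U_{n}$. Put $G_{n}:=e_{U_{n}}\otimes\uc$. By Lemma \ref{lem:frame} for sheaves,
\[
N(e_{U}\otimes\uc,F)\simeq\lim_{n}N(G_{n},F)\ .
\]
By the Milnor sequence, it suffices to show that the transition maps of this tower are null. Fix $n$, put $K:=\overline{U_{n}}$, and consider the commutative diagram
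\[
\xymatrix{
 & N(G_{n+1},F)\ar[r]\ar[d] & N(G_{n},F)\ar[d]^{\beta}\\
N(\uc,e^{K}\otimes F)\ar[r]^-{\alpha} & N(G_{n+1},e^{K}\otimes F)\ar[r] & N(G_{n},e^{K}\otimes F)\ .
}
\]
The maps $\alpha$ and $\beta$ are equivalences, because the underlying maps of mapping spectra are equivalences both in $\Shv(Q,E)$ and in $D(Q)$. Indeed, by \eqref{eq:proj}:
\begin{itemize}
\item Maps into $e^{K}\otimes A$ can be computed after restriction to $K$. There $G_{n+1}\to\uc$ is an equivalence, since $K\subseteq U_{n+1}$. This settles $\alpha$.
\item Maps out of $e_{U_{n}}\otimes\uc$ can be computed after restriction to $U_{n}$. There $A\to e^{K}\otimes A$ is an equivalence, since $U_{n}\subseteq K$. This settles $\beta$.
\end{itemize}
Here $A$ stands for $F$ or $\cB_{Q}F$. The source of $\alpha$ is zero by Step 2. So the upper horizontal map factors through zero, as required.

Since the objects $e_{U}\otimes\uc$ generate under colimits, Step 3 shows that $N\simeq 0$.
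\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:main}
Let $D$ be a six functor formalism on $(\LCH,I,P)$ that has canonical descent. Suppose that $\Gamma^{D}$ is finitary, or that $D(\pt)$ is dualizable, or that $\Gamma^{D}$ is homotopy invariant on compact spaces. Then
\[
\cB:\Shv(-,D(\pt))\to D
\]
is objectwise fully faithful. If $D$ is also section-determined, then $\cB$ is an equivalence of six functor formalisms.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:interval}, $\Gamma^{D}$ is homotopy invariant on compact spaces in all three cases. So $\cB$ is fully faithful on cubes by Proposition \ref{prop:cube}.

Let $Y\subseteq X$ be open or closed. Since $\cB$ commutes with restrictions, \eqref{eq:kernels} identifies $\cB_{Y}$ with the functor induced by $\cB_{X}$ between the full subcategories of objects that vanish on $X\setminus Y$. So $\cB_{Y}$ is fully faithful if $\cB_{X}$ is. Every space in $\LCH$ is open in its one-point compactification, which is closed in a cube by Urysohn's lemma. This proves the first assertion.

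Now let $D$ be section-determined, and let $R$ be the right adjoint of $\cB_{X}$. If $RA\simeq 0$, then for every open subset $U$ of $X$ and every $c$ in $E$ we have, by \eqref{eq:proj},
\[
\map(c,\ev_{U}A)\simeq\map_{D(X)}(e_{U}\otimes\uc,A)\simeq\map_{\Shv(X,E)}(e_{U}\otimes\uc,RA)\simeq 0\ .
\]
Hence $A\simeq 0$, so the exact functor $R$ is conservative. A fully faithful functor with a conservative right adjoint is an equivalence. Thus $\cB$ is a natural equivalence, and therefore an equivalence of six functor formalisms.
\end{proof}

\begin{rem}
The proof uses neither P-bc nor mBC, and it uses P-ra and P-pf only for the projections of compact spaces to the point. We do not know whether Theorem \ref{thm:main} remains true if none of its three alternative assumptions is made.
\end{rem}

\end{document}
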